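# A short proof of the Peter–Weyl theorem for $GL_q^+(2,\mathbb R)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ip's decomposition of $L^2(GL_q^+(2,\mathbb R))$ into principal series representations, including the Plancherel density, an explicit unitary intertwiner, and the modular double. Seven conjugations and one symmetry reduce the regular representation to a single difference operator. The resolvent of this operator is a product of three explicit factors, and its jump across the spectrum follows from an addition formula for $\cosh$.

## 1. Introduction

The main theorem of Ip [Ip] is the unitary equivalence
$$L^2(GL_q^+(2,\mathbb R))\simeq\int_{\mathbb R}^{\oplus}\!\int_{\mathbb R_+}^{\oplus}\mathcal P_{\lambda,t}\otimes\mathcal P_{\lambda,-t}\;|S_b(Q+2i\lambda)|^2\,d\lambda\,dt$$
for the left and right actions of $U_q(\mathfrak{gl}(2,\mathbb R))$ and its modular double. The $SL_2$ version was announced by Ponsot and Teschner [PT]. It has recently been used in conformal field theory [Ma].

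**Previous proofs.** The only proof of the whole theorem that I know is Ip's. It has two long parts.

1. The regular corepresentations are computed as integral operators, and the generators are extracted by distributional limits [Ip, §§7.4–7.5, 8.4–8.5]. The left one alone requires reducing a sevenfold integral.
2. The Casimir operator $e^{2\pi bx}+e^{-2\pi bx}+e^{2\pi bp}$ is diagonalized. Ip proves orthogonality from the "4–5" integral identity and quotes completeness from Kashaev [Ka].

The second part has been treated several times since. Derkachov and Faddeev [DF] give the distributional calculation in detail. Faddeev and Takhtajan [FT] give a Hilbert space proof, building the resolvent from scattering and Jost solutions defined by contour integrals. Schrader and Shapiro [SS2] treat $\mathfrak{gl}_n$ using Baxter operators and integral identities.

**What is new.** We keep Ip's outline and replace both parts.

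1. The generators are computed by a seven-line table (§4). The right action follows from the left by an antiunitary symmetry.
2. The Casimir operator is diagonalized from the factorization (5.2) of its resolvent (§5). This gives completeness, orthogonality and the Plancherel density together, without Jost solutions or delta functions.

Both steps rest on one elementary lemma (§3), which also settles all questions of domains. The proof uses no integral identity or pentagon relation for the quantum dilogarithm. Its inputs are properties (W1)–(W3) below, the spectral theorem, the Stone–von Neumann theorem, and the Fourier transform of $1/\cosh$.

The statement presupposes the existence of the quantum group, which we do not reprove. We recall its defining operators in §2. The appendix rederives these formulas, so that no computation from [Ip] has to be taken on trust.

**Borrowed ideas.** Form sums are used systematically in this subject in [DSSV, DJM]. Corollary 2 is known [BT, DSSV]; we reprove it. Simplifying generators by dilogarithm conjugations is the method of cluster mutations, as in [SS1]. The factorization in §5 is modelled on Rosenblum's treatment of Toeplitz operators [Ro], and resembles the inversion of three-term operators in [KM]. Stieltjes inversion followed by an invariant-range argument is also the scheme of [FT].

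## 2. Definitions and statement

### Conventions

Fix $b>0$, and put $q=e^{\pi ib^2}$, $Q=b+b^{-1}$ and $p=\frac1{2\pi i}\frac d{dx}$. For self-adjoint $\ell$ write
$$[\ell]=e^{2\pi b\ell}.$$
A *linear form* is a real linear combination of position and momentum operators. Define $\omega$ by $k\ell-\ell k=\frac i{2\pi}\omega(k,\ell)$, so that $\omega(x,p)=1$. We write $\operatorname{Ad}(X)Y=XYX^{-1}$.

For positive self-adjoint $T$ put $T\{\xi\}=\|T^{1/2}\xi\|^2$, with value $\infty$ off the domain of $T^{1/2}$. **All sums of positive operators are form sums:** $T=\sum T_j$ means that $T\{\xi\}=\sum T_j\{\xi\}$ for every $\xi$. Form sums are associative and commutative. They are compatible with unitary and antiunitary conjugation and, by Tonelli's theorem, with direct integrals.

Let $S_b$ be the double sine function and $w(z)=S_b(Q/2+iz)$. This function is invariant under $b\to b^{-1}$ and has the following standard properties [Ru, BT].

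- **(W1)** It is holomorphic and zero-free for $|\operatorname{Im}z|<Q/2$. On closed substrips, $w(z)^{\pm1}=O(e^{c|z|})$ for some $c$.
- **(W2)** $w(-z)=1/w(z)$ and $\overline{w(z)}=w(-\bar z)$.
- **(W3)** $w(z-\frac i2b^{\pm1})=2\cosh(\pi b^{\pm1}z)\,w(z+\frac i2b^{\pm1})$.

Hence, for real $x$,
$$|w(x)|=1,\qquad |w(x\mp ib/2)|^2=(2\cosh\pi bx)^{\pm1}.\tag{2.1}$$
The quantum dilogarithm is
$$g(x)=g_b([x])=e^{\pi i(b^2+b^{-2})/24}\,e^{\pi ix^2/2}\,w(x).$$

### The quantum plane

Let $\mathcal H=L^2(\mathbb R^2)$, with positions $a,a'$ and conjugate momenta $\beta,\beta'$. Let $U$ be the flip of the two variables. A prime denotes conjugation by $U$, or by $U\otimes U$ on $\mathcal H\otimes\mathcal H$. Put
$$\hat a=\beta-\beta'+a',\qquad \hat\beta=a+a'-\beta',\qquad \delta=-a-a'.$$
Extend the hat linearly so that it commutes with the prime. It is then an involution which fixes $\delta$ and reverses the sign of $\omega$. We record the values of $\omega(\text{row},\text{column})$:
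$$\begin{array}{c|rrr}&a&\beta&\delta\\\hline \hat a&-1&0&0\\ \hat\beta&0&1&-1\\ \hat a'&1&1&0\\ \hat\beta'&1&1&-1\end{array}\tag{2.2}$$

The quantum plane and its dual act on $\mathcal H$ by
$$A=[a],\qquad B=[\beta],\qquad \hat A=[\hat a],\qquad \hat B=g(\delta)^*[\hat\beta]g(\delta).$$
Their multiplicative unitary is $W=g_b(q^{-1}BA^{-1}\otimes\hat B)\,e^{-2\pi i\,a\otimes\hat a}$. With subscripts for tensor factors, this reads
$$W=g(\delta_2)^*Vg(\delta_2),\qquad V=g(\kappa)\Gamma,\qquad \kappa=\beta_1-a_1+\hat\beta_2,\qquad \Gamma=e^{-2\pi ia_1\hat a_2}.\tag{2.3}$$
Up to a phase, $U$ is the product $J\hat J$ of the two modular conjugations. This is the model of [Ip, §6.2], where $(a,\beta,a',\beta')$ are written $(s,\,p_s,\,-t,\,-p_t-t)$.

### The regular representation

By definition, $L^2(GL_q^+(2,\mathbb R))=\mathcal H\otimes\mathcal H$. The left regular corepresentation is the multiplicative unitary of the double ([BV], [Ip, §7.3]):
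$$\mathbf W=W_{13}Z_{34}^*\hat W_{24}Z_{34},\qquad Z=WW'^*,\qquad \hat W=W_{21}^*.$$
Pairing its first two legs with $U_q(\mathfrak{gl}(2,\mathbb R))$ gives the left regular representation. Write the generators as
$$E=\frac{\mathbf e}{2\sin\pi b^2},\qquad F=\frac{\mathbf f}{2\sin\pi b^2},\qquad K=\Big[-\frac{h+\hat h}4\Big],\qquad K_0=\Big[\frac{h-\hat h}4\Big].\tag{2.4}$$
They are read off from the two factors of $\mathbf W$ (see A.1):
$$\begin{aligned}\hat h_L&=\hat a_1,&\qquad \mathbf e_L&=g(\delta_1)^*[\hat\beta_1-\hat a_1/2]\,g(\delta_1),\\ h_L&=Z^*a_2Z,&\qquad \mathbf f_L&=Z^*[\beta_2-a_2/2]\,Z.\end{aligned}\tag{2.5}$$
The right regular representation is by definition [Ip, §7.5] the conjugate
$$X_R=\operatorname{Ad}\big((U\otimes U)Z\big)X_L.\tag{2.6}$$

The principal series representation $\mathcal P_{\lambda,t}$ acts on $L^2(\mathbb R,ds)$ by $K=e^{-\pi bs}$, $K_0=e^{\pi bt}$ and
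$$\mathbf e_\lambda=\Big[-p+\frac{s-\lambda}2\Big]+\Big[-p-\frac{s-\lambda}2\Big],\qquad \mathbf f_\lambda=\Big[p+\frac{s+\lambda}2\Big]+\Big[p-\frac{s+\lambda}2\Big].$$
In all these representations, the other half of the modular double acts by the same formulas with $b^{-1}$ in place of $b$. Finally, put
$$d\rho(\lambda)=|S_b(Q+2i\lambda)|^2d\lambda=4\sinh(2\pi b\lambda)\sinh(2\pi\lambda/b)\,d\lambda,$$
where the second equality follows from (W2) and (W3).

**Theorem.** *There is a unitary operator*
$$\mathcal F:L^2(GL_q^+(2,\mathbb R))\longrightarrow\int_{\mathbb R}^{\oplus}\!\int_{\mathbb R_+}^{\oplus}\mathcal P_{\lambda,t}\otimes\mathcal P_{\lambda,-t}\;d\rho(\lambda)\,dt$$
*that carries the left generators $\mathbf e,\mathbf f,K,K_0$ to their action on the first factor, and the right generators to their action on the second. These are equalities of self-adjoint operators, including domains. The same $\mathcal F$ intertwines the other half of the modular double.*

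The operator $\mathcal F$ is given in (6.1). The proof works for every $b>0$.

## 3. The shift lemma

Let $\Pi$ be the strip $-b/2\le\operatorname{Im}z\le0$. For a function $m$ on $\Pi$, put $m^\flat(x)=m(x-ib/2)$. Call $m$ *admissible* if it is holomorphic and zero-free near $\Pi$, bounded on $\mathbb R$, and $m^{\pm1}=O(e^{c|z|})$ on $\Pi$ for some $c$.

**Lemma 1.** *If $m,m_1,\dots,m_r$ are admissible and $|m^\flat|^2=\sum_j|m_j^\flat|^2$ on $\mathbb R$, then*
$$[p]\{m\xi\}=\sum_j[p]\{m_j\xi\}\qquad\text{for all }\xi\in L^2(\mathbb R).$$

*Proof.* Let $\mathcal D$ be the space of functions holomorphic near $\Pi$ that are $O(e^{-N|z|})$ on $\Pi$ for every $N$. Call $\eta$ a *shift* of $\xi$ if $e^{-N|x|}\eta\in L^2$ for some $N$ and
$$\int_{\mathbb R}\xi\phi=\int_{\mathbb R}\eta\,\phi^\flat\qquad\text{for all }\phi\in\mathcal D.$$
Taking $\phi^\flat=e^{-x^2+icx}$ with $c\in\mathbb R$ shows that $\xi$ has at most one shift.

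Let a tilde denote the Fourier transform. Cauchy's theorem gives $\widetilde{\phi^\flat}(y)=e^{\pi by}\tilde\phi(y)$. So for $\eta\in L^2$ the condition reads
$$\int\big(\tilde\xi(y)-e^{-\pi by}\tilde\eta(y)\big)\tilde\phi(-y)\,dy=0.$$
Testing on translates of a Gaussian shows that this is equivalent to $\eta=[p]^{1/2}\xi$. Therefore $[p]\{\xi\}=\int|\eta|^2$ if $\xi$ has a shift $\eta$, and $[p]\{\xi\}=\infty$ if it has none.

Since $m\mathcal D=\mathcal D$, the function $\eta$ is a shift of $\xi$ exactly when $m^\flat\eta$ is a shift of $m\xi$. The same holds for each $m_j$. So both sides of the assertion equal $\int|m^\flat\eta|^2$ if $\xi$ has a shift $\eta$, and both are infinite otherwise. ∎

**Corollary 2.** *Let $k,\ell$ be linear forms, possibly with real constants added. If $\omega(k,\ell)=1$, then*
$$w(k)^*[\ell]\,w(k)=[\ell+k/2]+[\ell-k/2],\qquad g(k)^*[\ell]\,g(k)=[\ell]+[\ell+k].$$
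*If $\omega(k,\ell)=-1$, the same formulas hold for $w(k)[\ell]w(k)^*$ and $g(k)[\ell]g(k)^*$.*

*Proof.* By Stone–von Neumann we may take $(k,\ell)=(x,p)$. The admissible function $m_\gamma(z)=e^{\pi i\gamma z^2}$ satisfies
$$[p+\gamma x]\{\xi\}=[p]\{m_\gamma\xi\},\qquad |m_\gamma^\flat|^2=e^{2\pi b\gamma x}.$$
By (2.1), $|w^\flat|^2=e^{\pi bx}+e^{-\pi bx}$ and $|g^\flat|^2=1+e^{2\pi bx}$. Now apply Lemma 1. Complex conjugation, which fixes $x$ and negates $p$, gives the second case. ∎

If $\omega(k,\ell)=0$, then $g(k)$ commutes with $[\ell]$.

## 4. Reduction to one variable

On $\mathcal H\otimes\mathcal H$ define
$$t=\tfrac12(a_2+\hat a_1'),\qquad x=\tfrac12(a_2-\hat a_1'),\qquad u=\hat a_1+t,\qquad v=a_2'+t,$$
$$p_x=\beta_2+\hat\beta_1'-t,\qquad p_u=\tfrac12\hat a_1-\hat\beta_1,\qquad p_v=\beta_2'-\tfrac12a_2'.$$
The pairs $(\hat a_1,\hat\beta_1)$, $(\hat a_1',\hat\beta_1')$, $(a_2,\beta_2)$, $(a_2',\beta_2')$ commute with one another and have $\omega=-1,-1,1,1$ respectively. It follows that $t,x,u,v$ are independent commuting positions, and that $p_x,p_u,p_v$ are commuting momenta conjugate to $x,u,v$. By Stone–von Neumann we identify $\mathcal H\otimes\mathcal H$ with $L^2(\mathbb R^4,dt\,dx\,du\,dv)$. Put
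$$C=[x]+[-x]+[p_x].$$

**Proposition 3.** *After applying $\operatorname{Ad}g(\delta_1)$, the generators become*
$$\begin{aligned}h_L&=u+t,&\hat h_L&=u-t,&\mathbf e_L&=[-p_u],&\mathbf f_L&=[p_u+u]+[p_u-u]+[p_u]\,C,\\ h_R&=v-t,&\hat h_R&=v+t,&\mathbf f_R&=[p_v],&\mathbf e_R&=[-p_v+v]+[-p_v-v]+[-p_v]\,C.\end{aligned}$$

*Proof.* The formulas for $\hat h_L,\mathbf e_L,h_R,\mathbf f_R$ are immediate from (2.5) and (2.6).

*The operators $h_L$ and $\mathbf f_L$.* We must conjugate by
$$g(\delta_1)Z^*=g(\delta_1)\,g(\delta_2)^*\,g(\kappa')\,\Gamma'\,\Gamma^*\,g(\kappa)^*\,g(\delta_2).$$
For a linear form $\ell$,
$$\operatorname{Ad}(\Gamma^{\pm1})\ell=\ell\pm\omega(a_1,\ell)\,\hat a_2\pm\omega(\hat a_2,\ell)\,a_1,$$
and likewise with primes. Using this, (2.2) and Corollary 2, apply the seven factors in turn.

| Factor | Image of $a_2$ | Image of $[\beta_2]$ |
|---|---|---|
| $g(\delta_2)$ | $a_2$ | $[\beta_2]+[\beta_2+\delta_2]$ |
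| $g(\kappa)^*$ | $a_2$ | $[\beta_2]+[\beta_2+\delta_2]+[\beta_2+\kappa]$ |
| $\Gamma^*$ | $a_1+a_2$ | $[\beta_2]+[\beta_2+\delta_2]+[\beta_1+a_2]$ |
| $\Gamma'$ | $a_1+a_1'+a_2$ | $[a_1'+\beta_2]+[a_1'+\beta_2+\delta_2]+[a_1'+\beta_1+a_2]$ |
| $g(\kappa')$ | unchanged | the previous line $+\,[\beta_1']$ |
| $g(\delta_2)^*$ | unchanged | $[a_1'+\beta_2]+[a_1'+\beta_1+a_2]+[\beta_1']$ |
| $g(\delta_1)$ | unchanged | the previous line $+\,[a_1'+\beta_1+a_2+\delta_1]+[\beta_1'+\delta_1]$ |

In line 2, $\omega(\kappa,\cdot)$ takes the values $1,0$ on the exponents of the preceding line. In line 5, $\omega(\kappa',\cdot)$ takes the values $0,-1,0$, and $a_1'+\beta_2+\delta_2+\kappa'=\beta_1'$. Line 6 is Corollary 2 read backwards. In line 7, $\omega(\delta_1,\cdot)$ takes the values $0,-1,-1$.

Thus $h_L=a_1+a_1'+a_2=u+t$. At each dilogarithm step, the image of $a_2$ commutes with the argument of $g$. So starting from $[\beta_2-a_2/2]$ simply replaces each final exponent $\ell$ by
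$$\ell-h_L/2=p_u+(\ell+a_1-\beta_1-t).$$
For the three exponents in line 6, the bracket equals $p_x$, $u$ and $-x$. Since $\delta_1=x-u$, the two new exponents in line 7 give $x$ and $-u$. This is the formula for $\mathbf f_L$.

*The operators $\hat h_R$ and $\mathbf e_R$.* The substitution "apply the hat and the prime, and exchange the subscripts" reverses $\omega$. It is therefore implemented by an antiunitary $\Xi$. It acts by
$$t\mapsto t,\qquad x\mapsto-x,\qquad u\mapsto v,\qquad p_x\mapsto p_x,\qquad p_u\mapsto-p_v.\tag{4.1}$$
It also sends $\Gamma$ to $\Gamma'^*$, and $\kappa$ to $\beta_1'+\hat\beta_2'-\hat a_2'=\Gamma'^*\kappa'\Gamma'$. Hence it exchanges $V$ and $V'^*$. These two unitaries commute, since they are built from commuting pairs. So $\Xi$ commutes with $V'V^*$. It also commutes with $D=g(\delta_1)g(\delta_2)^*$.

Since $(U\otimes U)Z=Z^*(U\otimes U)$, the transformed generators are
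$$\mathbf f_L=\operatorname{Ad}\big(DV'V^*g(\delta_2)\big)[\beta_2-a_2/2],\qquad \mathbf e_R=\operatorname{Ad}\big(DV'V^*g(\delta_1)^*\big)[\hat\beta_1'-\hat a_1'/2].$$
Thus $\mathbf e_R=\Xi\,\mathbf f_L\,\Xi^{-1}$, and in the same way $\hat h_R=\Xi h_L\Xi^{-1}$. Now apply (4.1). ∎

## 5. Diagonalization of $C$

We now work in $L^2(\mathbb R,dx)$, where $C=2\cosh(2\pi bx)+[p]\ge2$. Let $\mathcal G$ be the dense subspace spanned by the Gaussians $e^{-x^2+cx}$, $c\in\mathbb C$. For $\xi\in\mathcal G$ define
$$\Phi\xi(\lambda)=\int_{\mathbb R+ib/4}S_b(-iz+i\lambda)\,S_b(-iz-i\lambda)\,\xi(z)\,dz.\tag{5.1}$$
By (W1), this is a real-analytic function of $\lambda\in\mathbb R$, and the contour may be moved to any height in $(0,Q)$. Up to $x\to-x$, it is the transform of [Ip, §8.3].

**Proposition 4.** *The map $\Phi$ extends to a unitary $L^2(\mathbb R)\to L^2(\mathbb R_+,d\rho)$ that carries $C$ to multiplication by $2\cosh2\pi b\lambda$.*

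*Proof.* **Step 1: factor the resolvent.** For real $\mu$ put
$$T=C+2\cosh2\pi b\mu,\qquad n(z)=w(z+\mu+ib/2)\,w(z-\mu+ib/2).$$
By (W1) and (2.1), $n$ is admissible, $|n^\flat|=1$, and
$$|n(x)|^{-2}=4\cosh\pi b(x+\mu)\cosh\pi b(x-\mu)=2\cosh2\pi bx+2\cosh2\pi b\mu.$$
Lemma 1 gives $[p]\{n\xi\}=[p]\{\xi\}$, so
$$T\{n\xi\}=\|\xi\|^2+[p]\{\xi\}\qquad(\xi\in L^2).$$
Since $T=|n|^{-2}+[p]$, every vector in the form domain of $T$ is $n\xi$ for some $\xi\in L^2$. Hence $T^{1/2}n(1+[p])^{-1/2}$ is unitary, and
$$\boxed{(C+2\cosh2\pi b\mu)^{-1}=n\,(1+[p])^{-1}\,\bar n.}\tag{5.2}$$

**Step 2: continue in $\mu$.** Write
$$(1+[p])^{-1}=[-p/4]\,(2\cosh\pi bp)^{-1}\,[-p/4].$$
The middle factor is convolution with $1/(2b\cosh(\pi x/b))$. Fix $\xi\in\mathcal G$. By (W1) and (W2), $\bar n\xi$ extends holomorphically to $0\le\operatorname{Im}z\le b/4$ with Gaussian decay. So $[-p/4]$ acts on it by $x\mapsto x+ib/4$. Put
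$$\nu_\mu(x)=w(x+\mu+ib/4)\,w(x-\mu+ib/4).$$
Then (5.2) says that $\langle T^{-1}\xi,\xi\rangle$ equals
$$r(\mu)=\iint\frac{\nu_\mu(x)\,\nu_\mu(-y)}{2b\cosh\frac\pi b(x-y)}\;\overline{\xi(x+ib/4)}\;\xi(y+ib/4)\,dx\,dy.\tag{5.3}$$
By (W1), this integral is holomorphic in the strip $|\operatorname{Im}\mu|<\frac1{2b}+\frac b4$.

The map $\zeta=-2\cosh2\pi b\mu$ sends the smaller strip $|\operatorname{Im}\mu|<\frac1{2b}$ onto $\mathbb C\setminus[2,\infty)$. By analytic continuation, $r(\mu)=\langle(C-\zeta)^{-1}\xi,\xi\rangle$ there. The same map sends the half-strips
$$\operatorname{Re}\mu\ge0,\qquad 0\le\mp\operatorname{Im}\mu\le\tfrac1{2b}$$
homeomorphically onto the closed upper and lower half-planes respectively. So $\langle(C-\zeta)^{-1}\xi,\xi\rangle$ extends continuously to the whole real axis from each side, including the endpoint $\zeta=2$.

By Stieltjes inversion, the spectral measure of $\xi$ is absolutely continuous. In the parameter $\zeta=2\cosh2\pi b\lambda$, $\lambda>0$, it equals
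$$\frac{r(\lambda-\frac i{2b})-r(\lambda+\frac i{2b})}{2\pi i}\;4\pi b\sinh(2\pi b\lambda)\,d\lambda.\tag{5.4}$$

**Step 3: compute the jump.** Put
$$\psi_\lambda(x)=\nu_\lambda\big(x+\tfrac i{2b}\big)=S_b\big(\tfrac b4+ix+i\lambda\big)\,S_b\big(\tfrac b4+ix-i\lambda\big).$$
Then $\overline{\psi_\lambda(x)}=\psi_\lambda(-x)$, and $\Phi\xi(\lambda)=\int\psi_\lambda(-y)\,\xi(y+ib/4)\,dy$. Property (W3) for $b^{-1}$ gives
$$\nu_{\lambda\mp i/(2b)}(x)=2\cosh\tfrac\pi b\big(x+\tfrac{ib}4\pm\lambda\big)\,\psi_\lambda(x).$$
Now use the identity
$$\cosh(X+L)\cosh(Y+L)-\cosh(X-L)\cosh(Y-L)=\sinh(X+Y)\sinh2L$$
with $X=\frac\pi b(x+\frac{ib}4)$, $Y=\frac\pi b(-y+\frac{ib}4)$ and $L=\frac{\pi\lambda}b$. Since $\sinh(X+Y)=i\cosh\frac\pi b(x-y)$, the numerator in (5.3) jumps by
$$4i\cosh\tfrac\pi b(x-y)\,\sinh(2\pi\lambda/b)\,\psi_\lambda(x)\,\psi_\lambda(-y).$$
The $\cosh$ cancels the denominator, and the double integral splits:
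$$r\big(\lambda-\tfrac i{2b}\big)-r\big(\lambda+\tfrac i{2b}\big)=\frac{2i}b\sinh(2\pi\lambda/b)\,|\Phi\xi(\lambda)|^2.$$
By (5.4), the spectral measure of $\xi$ is exactly $|\Phi\xi(\lambda)|^2\,d\rho(\lambda)$.

**Step 4: unitarity.** Taking total masses shows that $\Phi$ extends to an isometry. For a bounded Borel function $\chi$, let $M_\chi$ be multiplication by $\chi(2\cosh2\pi b\lambda)$. Polarization gives $\Phi^*M_\chi\Phi=\chi(C)$. Applying this to $\chi$ and $|\chi|^2$ and expanding the square gives $\|M_\chi\Phi\xi-\Phi\chi(C)\xi\|^2=0$. Thus $M_\chi\Phi=\Phi\chi(C)$.

Suppose that $\eta$ is orthogonal to the range of $\Phi$, and fix $0\ne\xi\in\mathcal G$. Then $\eta\perp M_\chi\Phi\xi$ for all $\chi$, so $\bar\eta\,\Phi\xi=0$ almost everywhere on $\mathbb R_+$. But $\Phi\xi$ is real-analytic and not identically zero, so $\eta=0$. ∎

## 6. Proof of the theorem

Let $\Phi$ act in the variable $x$, and define the unitary
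$$\mathcal F=w(u-\lambda)\,w(v+\lambda)^*\;\Phi\;g(\delta_1).\tag{6.1}$$
It maps onto $\int^\oplus\!\int^\oplus L^2(du)\otimes L^2(dv)\,d\rho(\lambda)\,dt$. By Proposition 3 and (2.4), it carries
$$K_L,\ K_{0,L},\ K_R,\ K_{0,R}\qquad\text{to}\qquad e^{-\pi bu},\ e^{\pi bt},\ e^{-\pi bv},\ e^{-\pi bt}.$$

By Propositions 3 and 4, $\Phi\,g(\delta_1)$ carries the remaining generators to
$$\begin{aligned}\mathbf e_L&=[-p_u],&\qquad\mathbf f_L&=[p_u+u]+[p_u-u]+[p_u+\lambda]+[p_u-\lambda],\\ \mathbf f_R&=[p_v],&\qquad\mathbf e_R&=[-p_v+v]+[-p_v-v]+[-p_v+\lambda]+[-p_v-\lambda].\end{aligned}$$
On the other hand, Corollary 2 gives, in $\mathcal P_{\lambda,t}$,
$$\begin{aligned}w(s-\lambda)^*\,\mathbf e_\lambda\,w(s-\lambda)&=[-p],\\ w(s-\lambda)^*\,\mathbf f_\lambda\,w(s-\lambda)&=[p+s]+[p-s]+[p+\lambda]+[p-\lambda],\\ w(s+\lambda)\,\mathbf f_\lambda\,w(s+\lambda)^*&=[p],\\ w(s+\lambda)\,\mathbf e_\lambda\,w(s+\lambda)^*&=[-p+s]+[-p-s]+[-p+\lambda]+[-p-\lambda].\end{aligned}$$
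Take $s=u$ in the first two lines and $s=v$ in the last two. This shows that $\mathcal F$ carries the left action to $\mathcal P_{\lambda,t}$ on $L^2(du)$, and the right action to $\mathcal P_{\lambda,-t}$ on $L^2(dv)$.

Finally, $w$, $g$, $Z$, $\Phi$, $\rho$ and the coordinates of §4 are unchanged under $b\to b^{-1}$. For $\Phi$ this follows by moving the contour in (5.1). So the same proof with $b^{-1}$ in place of $b$ shows that the same $\mathcal F$ intertwines the other half of the modular double. ∎

The operators $\mathbf e,\mathbf f,K$ in Proposition 3 do not involve $t$. Omitting that variable gives the $SL_2$ statement of [PT], as in [Ip, §8.5].

## Appendix. The defining formulas

Sections 3–6 use only the formulas of §2. Here we check that those formulas describe the regular representation as defined in [Ip].

### A.1. The generators

The pairing of [Ip, §8.1] takes the following nonzero values on a monomial $A^LB^m\hat B^n\hat A^{N}$:

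- For $(m,n)=(0,0)$, $K$ gives $q^{(N-L)/2}$ and $K_0$ gives $q^{-(N+L)/2}$.
- For $(m,n)=(1,0)$, $E$ gives $-iq^{L+1/2}$.
- For $(m,n)=(0,1)$, $F$ gives $iq^{N-1/2}$.

On a dilogarithm it extracts the coefficients of $g_b(y)^{\pm1}=1\mp y/(q-q^{-1})+\cdots$.

The two factors of $\mathbf W$ are
$$A^L\,g_b\big(B\otimes[\hat\beta_1-\hat a_1]\big)\qquad\text{and}\qquad g_b\big(q\hat B\hat A^{-1}\otimes[\beta_2]\big)^{-1}\hat A^{N},$$
conjugated on the representation space by $g(\delta_1)^*$ and $Z^*$ respectively. Here $L=-i\hat a_1/b$ and $N=ia_2/b$, so $q^L=[\hat a_1/2]$ and $q^N=[-a_2/2]$. Since $[k][\ell]=q^{\omega(k,\ell)}[k+\ell]$, the coefficients for $E$ and $F$ are
$$\frac i{q-q^{-1}}[\hat\beta_1-\hat a_1/2]\qquad\text{and}\qquad\frac i{q-q^{-1}}[\beta_2-a_2/2].$$
This gives (2.4) and (2.5).

### A.2. The operators $U$ and $W$

The quantum plane is the locally compact quantum group $M=\{A,B\}''\cong\mathcal B(L^2(\mathbb R))$ with
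$$\Delta A=A\otimes A,\qquad \Delta B=B\otimes A+1\otimes B.$$
Its unitary antipode $R$ sends $a\mapsto-a$ and $\beta\mapsto\beta-a$. Its scaling group is conjugation by the imaginary powers of $A$.

Let $W_0\in M\bar\otimes\mathcal B(\mathcal H)$ be its left regular multiplicative unitary, and put $I=\hat J\otimes J$. The general theory [KV] gives
$$\Delta(y)=W_0^*(1\otimes y)W_0,\qquad(\Delta\otimes\mathrm{id})W_0=(W_0)_{13}(W_0)_{23},\qquad IW_0I=W_0^*,\qquad R(y)=\hat Jy^*\hat J.$$
Moreover, $(J\hat J)^2$ is a scalar, and the scaling group fixes group-like unitaries.

The GNS space consists of the Hilbert–Schmidt operators, with $J$ the adjoint. So $a'=-JaJ$ and $\beta'=J(\beta-a)J$ form a canonical pair generating $M'$. The unitary $J\hat J$ sends $(a,\beta)$ to $(a',\beta')$ and has scalar square. Hence it equals $U$ up to a phase.

To prove $W_0=W$ we adapt the description of canonical implementations in [Va]. Put
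$$X=g(\beta_1-a_1+a_2)\,e^{-2\pi ia_1\beta_2}\in M\bar\otimes M,$$
$$Y=IX^*I=g(\beta_1-a_1-\beta_2')\,e^{-2\pi ia_1(a_2'-\beta_2')}\in M\bar\otimes M'.$$
We use the quantum exponential relation [Wo], on which the construction of the quantum plane rests:
$$g_b([k]+[\ell])=g(k)g(\ell)\qquad\text{if }\omega(k,\ell)=1.$$
Together with Corollary 2 it gives $W=g(\kappa+\delta_2)g(\kappa)\Gamma=YX$. Each of $X$ and $Y$ can be written as $e^{-2\pi ia_1k_2}g(\beta_1+\ell_2)$ with $\omega(k,\ell)=-1$. Applying $\Delta$ to the first leg and using the same relation gives $(\Delta\otimes\mathrm{id})X=X_{13}X_{23}$, and likewise for $Y$.

The first three lines of the table in §4, followed by $\operatorname{Ad}g(\delta_2)^*$, show that $W$ implements $\Delta$. Hence so does $X$. Therefore $W_0X^*$ commutes with $1\otimes M$, and
$$m=Y^*W_0X^*\in M\bar\otimes M'.$$
Also $m^*=ImI\in M\bar\otimes M$. Since $M$ is a factor, $m\in M\otimes1$.

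Comparing the coproduct identities for $W_0=YmX$, $X$ and $Y$ gives $\Delta m=m\otimes m$. So $m$ is fixed by the scaling group and is therefore a function of $a$. Being group-like, it equals $e^{i\gamma a}$ for some real $\gamma$. Then $m=\hat Jm\hat J=m^*$, which forces $\gamma=0$. Hence $W_0=W$.

## References

[BT] A. Bytsko, J. Teschner, *R-operator, co-product and Haar-measure for the modular double of $U_q(\mathfrak{sl}(2,\mathbb R))$*, Comm. Math. Phys. 240 (2003).

[BV] S. Baaj, S. Vaes, *Double crossed products of locally compact quantum groups*, J. Inst. Math. Jussieu 4 (2005).

[DF] S. Derkachov, L. Faddeev, *3j-symbol for the modular double of $SL_q(2,\mathbb R)$ revisited*, J. Phys. Conf. Ser. 532 (2014).

[DJM] K. De Commer, G. Janssens, W. Malfait, *Haar measure for totally positive split real semisimple quantum groups of classical type*, arXiv:2610.13213.

[DSSV] K. De Commer, G. Schrader, A. Shapiro, C. Voigt, *Quantum $SL^+(N,\mathbb R)$ as a locally compact quantum group*, arXiv:2512.21579.

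[FT] L. Faddeev, L. Takhtajan, *On the spectral theory of one functional-difference operator from conformal field theory*, arXiv:1408.0307.

[Ip] I. Ip, *Representation of the quantum plane, its quantum double and harmonic analysis on $GL_q^+(2,\mathbb R)$*, Selecta Math. 19 (2013); arXiv:1108.5365.

[Ka] R. Kashaev, *The quantum dilogarithm and Dehn twists in quantum Teichmüller theory*, in Integrable Structures of Exactly Solvable Two-Dimensional Models of Quantum Field Theory, Kluwer, 2001.

[KM] R. Kashaev, M. Mariño, *Operators from mirror curves and the quantum dilogarithm*, Comm. Math. Phys. 346 (2016).

[KV] J. Kustermans, S. Vaes, *Locally compact quantum groups in the von Neumann algebraic setting*, Math. Scand. 92 (2003).

[Ma] D. Mazáč, *Conformal field theory from automorphic forms on a quantum group*, arXiv:2611.06907.

[PT] B. Ponsot, J. Teschner, *Liouville bootstrap via harmonic analysis on a noncompact quantum group*, arXiv:hep-th/9911110.

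[Ro] M. Rosenblum, *The absolute continuity of Toeplitz's matrices*, Pacific J. Math. 10 (1960).

[Ru] S. Ruijsenaars, *First order analytic difference equations and integrable quantum systems*, J. Math. Phys. 38 (1997).

[SS1] G. Schrader, A. Shapiro, *Continuous tensor categories from quantum groups I: algebraic aspects*, arXiv:1708.08107.

[SS2] G. Schrader, A. Shapiro, *On $b$-Whittaker functions*, arXiv:1806.00747.

[Va] S. Vaes, *The unitary implementation of a locally compact quantum group action*, J. Funct. Anal. 180 (2001).

[Wo] S. L. Woronowicz, *Quantum exponential function*, Rev. Math. Phys. 12 (2000).
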